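\documentclass[11pt]{amsart}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Leb}{\mathrm{Leb}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Bin stretching on related machines]{Bin stretching on related machines: below the factor two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For online scheduling on machines of different speeds, Aspnes, Azar, Fiat, Plotkin and Waarts (STOC 1993; J. ACM, 44(3):486--504, 1997) showed that an algorithm which is told the optimal makespan in advance can stay within a factor $2$ of it. Smaller factors have since been found for identical machines and for two machines, but, to our knowledge, not for an arbitrary number of machines with arbitrary speeds. We prove that $2$ is not optimal: a simple deterministic rule achieves the factor $(3+\sqrt{17})/4<1.781$ for every vector of speeds.

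The rule is a first fit which may pass a job on to a slightly faster machine. The usual volume bounds cannot certify a factor below $2$, and our proof instead extracts from any failed run a violated inequality, built on Gomory's rounding function. As a consequence, when the optimum is unknown, six bits of advice are enough for a competitive ratio below $2$. We do not determine the best factor, which lies between $\sqrt2$ and $(3+\sqrt{17})/4$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}
In online makespan minimisation, jobs of sizes $p_1,p_2,\dots$ are revealed one at a time, and each of them must be placed, immediately and irrevocably, on one of $m$ machines. The machines are \textit{related} if machine $i$ has a speed $s_i$ and needs time $p/s_i$ for a job of size $p$. They are \textit{identical} if all speeds agree. The aim is to keep the largest completion time, the makespan, within a small multiple of the offline optimum $\OPT$.

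The basic result for related machines is due to Aspnes et al. \cite{AAFPW}. Suppose that a number $B\geq\OPT$ is given before the first job arrives, and put every job on the slowest machine whose completion time remains at most $2B$. Then such a machine always exists. By guessing $B$, and doubling the guess when necessary, the authors obtained an $8$-competitive algorithm that needs no advance information. The guessing was refined by Berman et al. \cite{BCK}, who reached $3+\sqrt8$ deterministically and about $4.311$ with randomisation. Recently Chen and Xiao \cite{CX} lowered the deterministic bound to about $4.858$, and proved a lower bound of $e$ which also holds for randomised algorithms.

The problem in which $B$ is given has a literature of its own, under the names of \textit{bin stretching} and scheduling with known optimum. One is promised that the jobs can be packed into bins of sizes $Bs_1,\dots,Bs_m$, and asks by what factor the bins must be stretched for the packing to be possible online. For identical machines, Azar and Regev \cite{AR} obtained the factors $5/3$ and $13/8$, together with a lower bound of $4/3$. The upper bound was then reduced to $11/7$ by Kellerer and Kotov \cite{KK}, to $26/17$ by Gabay et al. \cite{GKB}, and to $3/2$ by B\"ohm et al. \cite{BSSV}. Two related machines were studied in detail by Epstein \cite{Epstein}, Ng et al. \cite{NTHC} and D\'osa et al. \cite{DST}, among others. For an arbitrary number of related machines, on the other hand, we know of no improvement on the factor $2$ since it appeared in 1993. (Englert et al. \cite{EMW} obtain a ratio of about $1.7992$ in a different model, where the optimum is unknown but $O(m)$ jobs may be moved at the end.)

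In this paper we answer the question of whether the factor $2$ can be improved. We give a deterministic algorithm, using $O(m)$ operations per job, whose stretching factor is
$$
c=\frac{3+\sqrt{17}}{4}=1.7807\dots
$$
for every $m$ and all speeds.

There are two obstacles. The first is that the guarantees in \cite{AAFPW,BCK,CX} are proved by comparing the volume of the large jobs with the capacity of the fast machines, and no factor below $2$ follows from such comparisons. One has to use that the optimal schedule cannot split a job. The second is algorithmic. On identical machines one beats $2$ by spreading small jobs, so that as many machines as possible keep room for a job of full size. On related machines unrestricted spreading is harmful, because it fills the fast machines with work that the optimal schedule leaves on the slow ones.

Our algorithm combines the preference for slow machines from Aspnes et al. \cite{AAFPW} with the distinction between lightly and heavily loaded bins from Azar and Regev \cite{AR}. The new feature is that a job is spread only over a \textit{window} of speeds, which begins at the slowest machine with room for it. The window is wide enough to protect machines of comparable speed, and narrow enough to confine the harm of spreading. More precisely, a failed run determines a threshold $\theta$ such that only jobs larger than $\theta$ matter. On the machines with speed slightly above $\theta$ we count these jobs, and on the faster machines we measure their volume. The two kinds of accounting are joined by a single superadditive weight, the mixed-integer rounding function of Gomory \cite{Gomory}. The use of such functions as bin packing bounds is well established; see Fekete and Schepers \cite{FS}.

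The paper is organised as follows. Section \ref{sec:prelims} introduces the weights and explains why the earlier arguments stop at $2$. Section \ref{sec:main} contains the algorithm and the main result, Theorem \ref{thm:main}. In Section \ref{sec:lower} we record a lower bound of $\sqrt2$; the exact value of the best factor remains open. Finally, in Section \ref{sec:unknown} we drop the assumption that the optimum is known, and show that a constant number of advice bits gives a ratio arbitrarily close to $c$; see Theorem \ref{thm:advice}. We do not improve the bounds of \cite{BCK,CX} for algorithms that receive no information at all.

\section{Preliminaries}\label{sec:prelims}
\subsection{Schedules and stretching factors}
The machines are numbered so that $0<s_1\leq\dots\leq s_m$, and `first' and `before' refer to this numbering. Job sizes are positive, and we often identify a job with its size. The \textit{load} $\ell_i$ of machine $i$ is the total size of the jobs placed on it, so that the makespan is $\max_i\ell_i/s_i$.

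After dividing all sizes by $B$ we may assume that $B=1$. A finite sequence of jobs is \textit{feasible} if it has a schedule with $\ell_i\leq s_i$ for all $i$. Every subsequence of a feasible sequence is feasible. An online algorithm knows the speeds, but neither the number nor the sizes of future jobs. It has \textit{stretching factor} $C$ if it schedules every feasible sequence with $\ell_i\leq Cs_i$ for all $i$.

A feasible sequence satisfies the capacity constraints
\begin{equation}\label{eq:capacity}
\sum_{j:\,p_j>x}p_j\leq\sum_{i:\,s_i>x}s_i,\qquad x\geq0,
\end{equation}
and these are all that is needed to prove the factor $2$. The next example shows that both this proof and the algorithm of \cite{AAFPW} have to be changed.

\begin{example}\label{eg:two}
Take $m\geq2$ machines of speed $1$.
\begin{enumerate}
\item The sequence of $m+1$ jobs of size $m/(m+1)$ satisfies \eqref{eq:capacity}, and each of its schedules has makespan at least $2m/(m+1)$.
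\item Let $1\leq C<2-2/m$, and put each job on the first machine whose load remains at most $C$. The sequence of $m$ jobs of size $1/m$ followed by $m$ jobs of size $1-1/m$ is feasible. The small jobs all go to machine $1$, which then has no room for a large job, and no other machine has room for two large jobs. Hence the rule fails.
\end{enumerate}
\end{example}

\subsection{Weights}\label{sec:weights}
Throughout the paper
$$
\beta=\frac{\sqrt{17}-1}{4}=0.7807\dots,\qquad c=1+\beta,\qquad f=\beta-\frac12.
$$
Since $2\beta^2+\beta=2$, we have
\begin{equation}\label{eq:constants}
1+f=\frac1\beta,\qquad \beta f=1-\beta,\qquad 0<f<\frac13.
\end{equation}
Define $g:\R\to\R$ by
$$
g(x)=\lfloor x\rfloor+\frac{(x-\lfloor x\rfloor-f)^+}{1-f}.
$$
This is the mixed-integer rounding function with parameter $f$. The first three of the following properties are standard. The fourth is a converse to superadditivity, and it is what ties $f$ to $\beta$. All four are proved in Appendix \ref{app:rounding}.

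\begin{lemma}\label{lem:g}
Let $x\in\R$.
\begin{enumerate}
\item $g$ is non-decreasing, $g(0)=0$, $g=1$ on $[1,1/\beta]$, and $g(x)>x-1$.
\item $g(x+h)\leq g(x)+h/(1-f)$ for all $h\geq0$.
\item $g(x)+g(a)\leq g(x+a)$ for all $a\geq0$.
\item $g(x+\beta a)\leq g(x)+g(a)$ for all $a\geq1$.
\end{enumerate}
\end{lemma}

For $\theta>0$ and $x>0$, define the \textit{weight}
$$
w_\theta(x)=\begin{cases}g(x/\theta),&\textrm{if }x>\theta,\\0,&\textrm{otherwise.}\end{cases}
$$
The next inequality will take the place of \eqref{eq:capacity}.

\begin{lemma}\label{lem:weight}
If $p_1,\dots,p_n$ is feasible, then $\sum_{j}w_\theta(p_j)\leq\sum_{i}w_\theta(s_i)$ for every $\theta>0$.
\end{lemma}
\begin{proof}
Fix a schedule with $\ell_i\leq s_i$ for all $i$. If $s_i\leq\theta$, then every job on machine $i$ has weight zero. If $s_i>\theta$, then the jobs on machine $i$ that are larger than $\theta$ have total size at most $s_i$. By parts (1) and (3) of Lemma \ref{lem:g}, their total weight is at most $g(s_i/\theta)=w_\theta(s_i)$. Now sum over $i$.
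\end{proof}

\section{The window rule and its stretching factor}\label{sec:main}
Call machine $i$ \textit{light} if $\ell_i\leq\beta s_i$, and \textit{heavy} otherwise. Loads only increase, so a heavy machine stays heavy. Given the current loads, we say that a job of size $p$
\begin{itemize}
\item \textit{fits} on machine $i$ if $\ell_i+p\leq cs_i$;
\item \textit{tips} machine $i$ if $\ell_i\leq\beta s_i<\ell_i+p$;
\item is \textit{welcome} on machine $i$ if it fits on $i$ and does not tip $i$.
\end{itemize}
Since $c=1+\beta$, every job of size at most $s_i$ fits on a light machine $i$.

\begin{defn}[Window rule]\label{defn:rule}
When a job arrives, let $i$ be the first machine on which it fits. If there is none, the rule fails. Otherwise the \emph{window} of the job is the set of machines $k\geq i$ with $\beta s_k\leq s_i$.
\begin{enumerate}
\item If the job is welcome on some machine in its window, place it on the first such machine.
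\item Otherwise place it on machine $i$.
\end{enumerate}
\end{defn}

The rule takes $O(m)$ operations per job, and it maintains $\ell_i\leq cs_i$ for all $i$. Our main result is that it never runs out of room.

\begin{theorem}\label{thm:main}
For every $m\geq1$ and all speeds $s_1,\dots,s_m$, the window rule does not fail on any feasible sequence. It therefore has stretching factor $c=(3+\sqrt{17})/4$.
\end{theorem}

The theorem follows from two propositions about a failed run. In both of them we suppose that a job of size $p_*$ fits on no machine, all earlier jobs having been placed by the window rule. Unless another time is specified, loads and the words light and heavy refer to the moment at which $p_*$ arrives.

\begin{proposition}\label{prop:threshold}
There exists $\theta\in(0,p_*)$ with the following properties.
\begin{enumerate}
\item Every machine $i$ with $\theta<s_i\leq\theta/\beta$ holds a job larger than $\theta$.
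\item Every machine $i$ with $s_i>\theta/\beta$ is heavy, and all of its jobs are larger than $\theta$. If it holds only one job, then $\ell_i\geq s_i$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:fast}
Let $\theta$ be as in Proposition \ref{prop:threshold}, let $U=\{i:s_i>\theta/\beta\}$, and let $W_i$ be the total $w_\theta$-weight of the jobs on machine $i$. Then
$$
w_\theta(p_*)+\sum_{i\in U}W_i>\sum_{i\in U}w_\theta(s_i).
$$
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that the rule fails, and take $\theta$ from Proposition \ref{prop:threshold}. If $s_i\leq\theta$, then $W_i\geq0=w_\theta(s_i)$. If $\theta<s_i\leq\theta/\beta$, then $w_\theta(s_i)=1$ by Lemma \ref{lem:g}, while machine $i$ holds a job of weight at least $1$. Thus $W_i\geq w_\theta(s_i)$ for every $i\notin U$. Adding these inequalities to that of Proposition \ref{prop:fast}, we obtain
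$$
w_\theta(p_*)+\sum_{i=1}^mW_i>\sum_{i=1}^mw_\theta(s_i).
$$
The left-hand side is the total weight of the jobs revealed so far. By Lemma \ref{lem:weight}, the sequence is not feasible.
\end{proof}

\begin{remark}\label{rem:window}
With a window consisting of machine $i$ alone, the rule becomes the first fit of Aspnes et al. \cite{AAFPW}, which fails by Example \ref{eg:two}. On identical machines the window contains every machine from $i$ onwards, and the rule is of the type considered by Azar and Regev \cite{AR}.

On related machines the bound on the window cannot be dropped. Take $72$ machines of speed $1$ and three of speed $6$. Present $360$ jobs of size $\beta/4$, then three jobs of size $2$, and then three of size $4$. This is feasible: each slow machine takes five small jobs, and each fast machine takes jobs of sizes $2$ and $4$. With an unbounded window, the small jobs bring every machine to load exactly $\beta s_i$. The three jobs of size $2$ then fill the first fast machine, and only two of the jobs of size $4$ can be placed.
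\end{remark}

\subsection{Proofs of Propositions \ref{prop:threshold} and \ref{prop:fast}}
Both proofs use what the placement of a job reveals about the other machines.

\begin{lemma}\label{lem:rule}
Suppose that the window rule places a job on machine $k$. At the time of its arrival, the following hold.
\begin{enumerate}
\item The job is not welcome on any machine $l<k$.
\item The job does not fit on any machine $l$ with $s_l<\beta s_k$.
\item If the job tips $k$, then it does not fit on any machine $l<k$, and it is not welcome on any machine $l>k$ with $\beta s_l\leq s_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $i$ be the first machine on which the job fits. Then $i\leq k$ and $\beta s_k\leq s_i$. The job fits on no machine before $i$. The machines $l$ with $i\leq l<k$ belong to the window and were passed over, so the job is not welcome on them. This gives (1). If $s_l<\beta s_k$, then $s_l<s_i$ and hence $l<i$, which gives (2). Finally, a job that tips $k$ is not welcome on $k$, so it was placed by the second step of Definition \ref{defn:rule}. Then $k=i$ and the job is welcome nowhere in its window, which gives (3).
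\end{proof}

Each heavy machine $i$ holds exactly one job that tipped it. We denote the size of this job by $t_i$.

\begin{proof}[Proof of Proposition \ref{prop:threshold}]
Call a machine $k$ \textit{critical} if it holds exactly one job and $\beta s_k<\ell_k<s_k$. If no machine is light or critical, then we may take any $\theta>0$ that is smaller than $\beta s_1$ and than every job revealed so far. Otherwise let
$$
\theta=\max\Big(\{s_j:j\textrm{ is light}\}\cup\{\beta s_k:k\textrm{ is critical}\}\Big).
$$
Every machine with speed above $\theta$ is then heavy, and no machine with speed above $\theta/\beta$ is critical. In particular, if a machine $i$ with $s_i>\theta/\beta$ holds only one job, then $\ell_i\geq s_i$. It remains to prove the statements about job sizes. There are two cases.

1. Suppose $\theta=s_j$ for a light machine $j$. This machine has been light throughout the run, so every job of size at most $\theta$ fitted on it on arrival. Hence $p_*>\theta$. If $s_i>\theta$, then $i>j$, and by Lemma \ref{lem:rule}(3) the job that tipped $i$ did not fit on $j$. Thus $t_i>\theta$. If $s_i>\theta/\beta$, then $s_j<\beta s_i$, and by Lemma \ref{lem:rule}(2) none of the jobs on $i$ fitted on $j$. Thus they are all larger than $\theta$.

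2. Suppose $\theta=\beta s_k$ for a critical machine $k$. At any time during the run, machine $k$ was either empty, or heavy with load less than $s_k$. In the first state a job of size at most $\beta s_k$ fits and leaves the machine light. In the second state such a job fits, and cannot tip the machine. Therefore every job of size at most $\theta$ was welcome on $k$ on arrival.

It follows that $p_*>\theta$ and, by Lemma \ref{lem:rule}(1), that all jobs on the machines $i>k$ are larger than $\theta$. This covers every machine with $s_i>\theta/\beta=s_k$. It also covers the machines $i>k$ with $s_i=s_k$, which are heavy and hence non-empty. The job on $k$ itself has size $\ell_k>\theta$. Finally, let $i<k$ and $s_i>\theta=\beta s_k$. By Lemma \ref{lem:rule}(3), the job that tipped $i$ was not welcome on $k$, so that $t_i>\theta$.
\end{proof}

A machine in $U$ may hold less weight than $w_\theta(s_i)$. In that case, however, it was passed over only by jobs that are larger than some of its own, and we charge the shortfall to this increase in size. The idea of comparing the free space of one bin with a job in a later bin goes back to the analysis of Next Fit; see Johnson \cite{Johnson}. We need two such comparisons, one for each reason that a job may be unwelcome. Both telescope, and the job $p_*$ pays for the total.

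\begin{proof}[Proof of Proposition \ref{prop:fast}]
Dividing all sizes and speeds by $\theta$ does not change the run, so we may assume that $\theta=1$. Then $p_*$, the speeds of the machines in $U$, and all jobs on these machines are larger than $1$, and their weights are given by $g$. If $U$ is empty, the claim reads $g(p_*)>0$, which is true. So let $U=\{u,\dots,m\}$.

For $i\in U$, let $q_i$ be the size of the smallest job on machine $i$, and let $\rho_i=\ell_i-t_i$ be the total size of its jobs other than the one that tipped it. For $u-1\leq i\leq m$, define
$$
\gamma_i=\min\{t_{i+1},\dots,t_m,p_*\},\qquad\delta_i=\min\{q_{i+1},\dots,q_m,p_*\}.
$$
Both sequences are non-decreasing, larger than $1$, and equal to $p_*$ at $i=m$. Hence the numbers
$$
h_i=\frac12(\gamma_i-\gamma_{i-1})+\frac f2(\delta_i-\delta_{i-1}),\qquad i\in U,
$$
are non-negative. Using $f<1/3$ and Lemma \ref{lem:g}(1), we have
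\begin{equation}\label{eq:budget}
\sum_{i\in U}\frac{h_i}{1-f}\leq\frac{1+f}{2(1-f)}\,(p_*-1)\leq p_*-1<g(p_*).
\end{equation}
It is therefore enough to show that
\begin{equation}\label{eq:machine}
g(s_i)\leq W_i+\frac{h_i}{1-f},\qquad i\in U.
\end{equation}

Fix $i\in U$. If $t_i\geq s_i$, then $g(s_i)\leq g(t_i)\leq W_i$, and \eqref{eq:machine} holds. From now on suppose that $t_i<s_i$. By Proposition \ref{prop:threshold}(2), machine $i$ then holds at least two jobs, and so
\begin{equation}\label{eq:q}
q_i\leq\rho_i.
\end{equation}

We first bound the increment of $\gamma$. The number $\gamma_i$ is the size of $p_*$ or of a job that tipped a machine after $i$. In either case the job did not fit on $i$ when it arrived; for a tipping job this is Lemma \ref{lem:rule}(3). The load of $i$ was at most $\ell_i$ at that time, so $\gamma_i>cs_i-\ell_i$. Since $\gamma_{i-1}\leq t_i$,
\begin{equation}\label{eq:gamma}
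\gamma_i-\gamma_{i-1}>cs_i-\rho_i-2t_i.
\end{equation}

Next we bound the increment of $\delta$. The number $\delta_i$ is the size of $p_*$ or of a job on a machine after $i$. In either case, using Lemma \ref{lem:rule}(1), the job was not welcome on $i$ when it arrived. If it did not fit, then
$$
\delta_i>cs_i-\ell_i=\beta s_i-\rho_i+(s_i-t_i)>\beta s_i-\rho_i.
$$
If it would have tipped $i$, then $i$ was still light, so it had not yet received the job $t_i$ and its load was at most $\rho_i$. Again $\delta_i>\beta s_i-\rho_i$. Since $\delta_{i-1}\leq q_i$, we conclude from \eqref{eq:q} that
\begin{equation}\label{eq:delta}
\delta_i-\delta_{i-1}>\beta s_i-2\rho_i.
\end{equation}

Combining \eqref{eq:gamma} and \eqref{eq:delta} gives
\begin{equation}\label{eq:h}
h_i>\frac{c+\beta f}{2}\,s_i-t_i-\Big(\frac12+f\Big)\rho_i=s_i-t_i-\beta\rho_i,
\end{equation}
where we used that $c+\beta f=2$, by \eqref{eq:constants}, and that $1/2+f=\beta$. By parts (1) and (2) of Lemma \ref{lem:g},
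$$
g(s_i)\leq g(t_i+\beta\rho_i+h_i)\leq g(t_i+\beta\rho_i)+\frac{h_i}{1-f}.
$$
Finally, let $a_1,\dots,a_r$ be the sizes of the jobs on $i$ other than the one that tipped it. They are larger than $1$ and add up to $\rho_i$. Applying Lemma \ref{lem:g}(4) once for each of them, we obtain
$$
g(t_i+\beta\rho_i)\leq g(t_i)+g(a_1)+\dots+g(a_r)=W_i.
$$
This proves \eqref{eq:machine}. Summing it over $U$ and using \eqref{eq:budget} completes the proof.
\end{proof}

\begin{remark}\label{rem:constant}
The value of $\beta$ is determined by \eqref{eq:h}. For a general $\beta$, Proposition \ref{prop:threshold} calls for a weight that is constant on $(\theta,\theta/\beta]$, that is, for $f=1/\beta-1$. The estimate \eqref{eq:h} then needs the fraction $1/2+f$ of $\rho_i$, whereas Lemma \ref{lem:g}(4) supplies the fraction $\beta$. The condition $1/2+f\leq\beta$ is equivalent to $2\beta^2+\beta\geq2$.
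\end{remark}

\section{A lower bound}\label{sec:lower}
Let $c^*$ be the infimum of all $C$ such that, for every vector of speeds, some deterministic online algorithm has stretching factor $C$. Lower bounds for identical machines apply to $c^*$. For comparison with Theorem \ref{thm:main}, we include a short example with different speeds. We have not tried to optimise it.

\begin{proposition}\label{prop:lower}
On three machines with speeds $1,1,\sqrt2$, no deterministic online algorithm has stretching factor less than $\sqrt2$. Consequently,
$$
\sqrt2\leq c^*\leq\frac{3+\sqrt{17}}4.
$$
\end{proposition}
\begin{proof}
Present two jobs of size $1/\sqrt2$. If both go to the same slow machine, the makespan is already $\sqrt2$.

If one of them goes to the fast machine, present a job of size $\sqrt2$. The sequence is feasible, with one job on each machine. The new job gives completion time at least $\sqrt2$ on a slow machine, and at least $3/2$ on the fast one.

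If they go to different slow machines, present two jobs of size $1$. The sequence is feasible, with the first two jobs on the fast machine. A unit job on a slow machine gives completion time $1+1/\sqrt2>\sqrt2$, and two unit jobs on the fast machine give $\sqrt2$.
\end{proof}

\section{The case of an unknown optimum}\label{sec:unknown}
Suppose now that no bound on $\OPT$ is given, but that the algorithm may build several schedules in parallel and keep the best one at the end. This model was introduced, for identical machines, by Albers and Hellwig \cite{AH}, and we use their idea of running interleaved sequences of guesses. A scheme with $N$ parallel schedules gives an algorithm that builds a single schedule after reading $\lceil\log_2N\rceil$ bits of advice about the input.

\begin{theorem}\label{thm:advice}
Let $\eta\in(0,1)$ and $N=\lceil\log(1/\eta)/\log(1+\eta)\rceil$. For every vector of speeds there are $N$ deterministic online algorithms such that, on every input, at least one of them has makespan at most
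$$
\frac{1+\eta}{1-\eta}\,c\cdot\OPT.
$$
In particular, six bits of advice give a competitive ratio below $1.97$.
\end{theorem}
\begin{proof}
Let $R=(1+\eta)^N\geq1/\eta$, and for $d\in\{0,\dots,N-1\}$ let $G_d=\{(1+\eta)^dR^k:k\in\Z\}$. The $d$-th algorithm works in phases, each with a guess $B\in G_d$. The first guess is the least element of $G_d$ that is at least $p_1/s_m$. During a phase the algorithm applies the window rule to the sizes divided by $B$, disregarding the jobs of earlier phases. When the rule fails on a job, $B$ is multiplied by $R$ and a new phase begins with that job.

Let $B_d$ be the least element of $G_d$ that is at least $\OPT$. The first guess is at most $B_d$, because $p_1/s_m\leq\OPT$. By Theorem \ref{thm:main}, a phase with guess $B_d$ does not fail, so no guess exceeds $B_d$. A phase with guess $B$ adds at most $cB$ to each completion time. Hence the makespan is at most
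$$
cB_d\sum_{k\geq0}R^{-k}\leq\frac{cB_d}{1-\eta}.
$$
The sets $G_d$ together contain all integer powers of $1+\eta$, so $B_d<(1+\eta)\OPT$ for some $d$.

For the last statement take $\eta=1/20$. Then $N=62\leq2^6$ and $21c/19<1.97$.
\end{proof}

\begin{remark}\label{rem:noadvice}
Without advice no ratio below $e$ is possible, by Chen and Xiao \cite{CX}. Theorem \ref{thm:main} does not lower the known upper bounds in that setting. Doubling the guess gives $4c$, and the better bounds of \cite{BCK,CX} come from crediting the work placed under earlier guesses. That accounting uses the fact that a job on a fast machine did not fit on the slower ones, which the window rule does not guarantee.
\end{remark}

\appendix
\section{The rounding function}\label{app:rounding}
\begin{proof}[Proof of Lemma \ref{lem:g}]
Let $A=\bigcup_{k\in\Z}[k+f,k+1]$. The function $g$ is continuous, has slope $1/(1-f)$ in the interior of $A$, and has slope $0$ outside $A$. Thus
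\begin{equation}\label{eq:measure}
g(y)-g(x)=\frac{\Leb([x,y]\cap A)}{1-f},\qquad x\leq y.
\end{equation}
This gives (2) and the monotonicity of $g$. The rest of (1) follows from the definition, since $1+f=1/\beta$ and $g(x)\geq\lfloor x\rfloor$.

Now let $a\geq0$ and $\varphi=a-\lfloor a\rfloor$. Split $[x,x+a]$ into $\lfloor a\rfloor$ intervals of length $1$ and one interval of length $\varphi$. Each interval of length $1$ meets $A$ in measure $1-f$ and its complement in measure $f$. The last interval therefore meets $A$ in measure at least $(\varphi-f)^+$ and at most $\min\{\varphi,1-f\}$. By \eqref{eq:measure},
\begin{equation}\label{eq:sandwich}
g(a)\leq g(x+a)-g(x)\leq\lfloor a\rfloor+\frac{\min\{\varphi,1-f\}}{1-f}=g(a+f).
\end{equation}
The first inequality is (3).

For (4), apply the second inequality in \eqref{eq:sandwich} with $\beta a$ in place of $a$. It remains to check that $g(\beta a+f)\leq g(a)$ for $a\geq1$. If $a\leq1/\beta$, then $\beta a+f\leq1+f$, so that $g(\beta a+f)\leq1=g(a)$. If $a\geq1/\beta$, then $(1-\beta)a\geq(1-\beta)/\beta=f$. In this case $\beta a+f\leq a$, and the claim follows from monotonicity.
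\end{proof}

\end{document}
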